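\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\renewcommand{\S}{\mathsf{S}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\G}{\mathsf{G}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{\sc Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem*{maincor*}{\sc Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Symmetry breaking for minimal tori in ellipsoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
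We show that the number of noncongruent embedded minimal tori in a $3$-dimensional ellipsoid with $2$-torus symmetry grows at least quadratically with the ratio of its semiaxes. The new tori have finite symmetry groups and arise from secondary bifurcations. We also classify the immersed minimal tori invariant under any circle of isometries, and confirm the bifurcation diagram conjectured by Bettiol and Piccione.
\end{abstract}

\maketitle

\section{Introduction}

Counting minimal surfaces of a given topological type is difficult even on the $3$-sphere. For the round metric, Brendle~\cite{brendle} showed that every embedded minimal torus is congruent to the Clifford torus. For metrics with positive Ricci curvature, White~\cite{white-tori} found one embedded minimal torus, and Chu and Li~\cite{chu-li} found five, see also \cite{li-wang}. These lower bounds do not distinguish congruence classes, so they say little about metrics with continuous symmetries.

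Such metrics can instead be studied with bifurcation theory. Consider the ellipsoids
\[
\Ss^3_a:=\left\{(z,w)\in\C^2: \frac{|z|^2}{a^2}+|w|^2=1\right\},\qquad a>0,
\]
on which $\T^2=\S^1\times\S^1$ acts by rotating $z$ and $w$. Exchanging $z$ and $w$ shows that $\Ss^3_a$ and $\Ss^3_{1/a}$ are homothetic. The orbit $\Sigma_a:=\{|w|^2=\frac12\}$ is minimal, and is called the \emph{Clifford torus}. For coprime integers $0<j<2k$, Bettiol and Piccione~\cite{BP} proved that a branch $\mathcal B_{(j,k)}$ of $\{1\}\times\S^1$-invariant immersed minimal tori bifurcates from the $k$-fold covering of $\Sigma_a$ at
\[
a^j_k:=\frac{j}{\sqrt{4k^2-j^2}},
\]
and continues either to $a=0$ or to $a=+\infty$. They conjectured that the first alternative always holds, and proved it for $j\leq k$. They deduced that all but at most one of the $\Ss^3_a$ contain infinitely many noncongruent immersed minimal tori. Only $\mathcal B_{(1,1)}$ consists of embedded tori, and it provides \emph{one} embedded minimal torus besides $\Sigma_a$ if $a<\frac1{\sqrt3}$.

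Our first result proves their conjecture and determines the branches completely. Throughout, immersed tori are identified with their images.

\begin{mainthm}\label{thm:A}
Every $\mathcal B_{(j,k)}$ is a real analytic curve that continues to $a=0$. Up to congruence, it contains exactly one torus in $\Ss^3_a$ if $a<a^j_k$, and none if $a>a^j_k$. Every $\{1\}\times\S^1$-invariant immersed minimal torus other than $\Sigma_a$ is congruent to a torus in one of these branches.
\end{mainthm}

The same method applies to all circle actions. If $a\neq1$, the isometry group of $\Ss^3_a$ is $\mathsf O(2)\times\mathsf O(2)$, by the Beez--Killing rigidity theorem. Each of its circle subgroups is conjugate to exactly one of
\[
\S^1_{p,q}:=\{(e^{iqt},e^{ipt}):t\in\R\},\qquad p,q\geq0\text{ coprime}.
\]
For $p,q\geq1$, let $L_{p,q}$ be the image of $\R^2\ni(\phi,t)\mapsto(a\sin\phi\,e^{iqt},\cos\phi\,e^{ipt})$. These are the analogues of Lawson's ruled surfaces~\cite{lawson}. Some are Klein bottles, which we regard as images of their double covers.

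\begin{mainthm}\label{thm:B}
Let $a\neq1$. Up to congruence, and without repetition, the immersed minimal tori in $\Ss^3_a$ with infinite symmetry group are:
\begin{enumerate}[\rm (i)]
\item the Clifford torus $\Sigma_a$ and the surfaces $L_{p,q}$;
\item one $\S^1_{p,q}$-invariant torus for each $(p,q)$ and each rational $\varrho>0$ with
\begin{equation}\label{eq:range}
(p+q)^2<4\varrho^2<(p+q)^2+(p/a-qa)^2;
\end{equation}
\item if $a^2=p/q$ is rational, a real analytic $1$-parameter family of $\S^1_{p,q}$-invariant tori.
\end{enumerate}
The embedded ones are $\Sigma_a$, $L_{1,1}$, and, precisely when $a\notin\big[\frac1{\sqrt3},\sqrt3\big]$, one more torus $T_a$.
\end{mainthm}

For $a<\frac1{\sqrt3}$, the torus $T_a$ is the one in $\mathcal B_{(1,1)}$. By Theorem~\ref{thm:B}, no further embedded examples can be obtained by reduction to an ODE. Our main result is that there are nevertheless many of them, because $T_a$ bifurcates infinitely often as $a\searrow0$. Let $\G_n\cong\Z_2\times\mathsf D_n$ be the group of order $4n$ generated by the maps that send $(z,w)$ to $(\bar z,w)$, $(z,\bar w)$, and $(z,e^{2\pi i/n}w)$.

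\begin{mainthm}\label{thm:C}
For each integer $n\geq2$, a connected branch of embedded minimal tori bifurcates from $T_a$ at an instant $a_n<\frac1{\sqrt3}$ satisfying
\[
\frac1{\sqrt{3n}}<a_n<\frac1{\sqrt{n-1}}.
\]
For every $0<a<a_n$, this branch contains an embedded minimal torus in $\Ss^3_a$ whose full symmetry group is $\G_n$.
\end{mainthm}

\begin{maincor*}
If $n\in\N$ and $\min\{a,\frac1a\}<\frac1{\sqrt{3n}}$, then $\Ss^3_a$ contains at least $n+2$ pairwise noncongruent embedded minimal tori. Moreover, every $\Ss^3_a$ contains infinitely many pairwise noncongruent immersed minimal tori, and uncountably many if $a^2\in\mathbb Q\setminus\{1\}$.
\end{maincor*}

We do not classify the embedded minimal tori with finite symmetry group, and we do not know if quadratic growth is optimal.

In the round sphere, circle-invariant minimal tori were described by \^Otsuki~\cite{otsuki} and Hsiang--Lawson~\cite{hsiang-lawson}, and monotonicity of the period of the rotational ones is known, see e.g.~\cite{andrews-li}. Non-Clifford embedded minimal tori in Berger spheres appear in \cite{torralbo,LLP}, and arbitrarily many minimal \emph{spheres} in elongated ellipsoids appear in \cite{ellipsoids}. The loss of rotational symmetry in Theorem~\ref{thm:C} is analogous to the local bifurcation of nodoids found by Mazzeo and Pacard~\cite{mazzeo-pacard}.

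Theorems~\ref{thm:A} and \ref{thm:B} follow from the concavity of one coefficient of the orbit space metric. Theorem~\ref{thm:C} uses Rabinowitz's method~\cite{rabinowitz} of combining degree theory with nodal properties, which we apply to the two Jacobi fields induced by $\T^2$. As in White's degree theory~\cite{white-tori,white-space}, compactness comes from the theorem of Choi and Schoen~\cite{choi-schoen}. The idea of using Brendle's theorem as a barrier at $a=1$ is taken from \cite{BP}.

The paper is organized in four further sections. Section~\ref{sec:setup} carries out the symmetry reduction, and Section~\ref{sec:primary} proves Theorems~\ref{thm:A} and \ref{thm:B}. The Jacobi operator of $T_a$ is estimated in Section~\ref{sec:jacobi}. Theorem~\ref{thm:C} and the Corollary are proved in Section~\ref{sec:secondary}.

\section{Geometric setup}\label{sec:setup}

\subsection{Coordinates}
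Write $z=a\sin\phi\,e^{i\alpha}$ and $w=\cos\phi\,e^{i\beta}$, with $\phi\in[0,\frac\pi2]$. The metric of $\Ss^3_a$ is
\[
E\,\dd\phi^2+a^2\sin^2\phi\,\dd\alpha^2+\cos^2\phi\,\dd\beta^2,\qquad E:=a^2\cos^2\phi+\sin^2\phi.
\]
The coordinate planes diagonalize the curvature operator of this doubly warped product, and have curvatures
\begin{equation}\label{eq:curv}
\sec_{\phi\alpha}=E^{-2},\qquad \sec_{\phi\beta}=a^2E^{-2},\qquad \sec_{\alpha\beta}=E^{-1}.
\end{equation}
If $a\leq1$, then $a^2\leq E\leq1$, so $\sec_{\phi\beta}\leq\sec_{\alpha\beta}\leq\sec_{\phi\alpha}$.

The Jacobi operator of a minimal surface with unit normal $\nu$ is $-\Delta-P$, where $P:=\Ric(\nu)+|A|^2$. On $\Sigma_a$, we have $P=8/(1+a^2)$.

\subsection{Symmetry reduction}
Fix coprime $p,q\geq0$. The circle $\S^1_{p,q}$ acts freely on $\{zw\neq0\}$, and the quotient has coordinates
\[
\chi:=\tfrac\pi2-2\phi\in\big(-\tfrac\pi2,\tfrac\pi2\big),\qquad \psi:=p\alpha-q\beta\in\R/2\pi\Z.
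\]
The orbits have length $2\pi V$, where $V^2=p^2\cos^2\phi+a^2q^2\sin^2\phi$, and the quotient metric is $E\,\dd\phi^2+a^2V^{-2}\sin^2\phi\cos^2\phi\,\dd\psi^2$. By \cite{hsiang-lawson}, an invariant surface is minimal if and only if it projects to a geodesic of $V^2$ times this metric. Up to the factor $a^2/4$, the rescaled metric is
\begin{equation}\label{eq:metric}
h(\sin\chi)^2\,\dd\chi^2+\cos^2\chi\,\dd\psi^2,
\end{equation}
where
\begin{equation}\label{eq:h}
h(x):=\tfrac12\sqrt{\big((1+x)+a^{-2}(1-x)\big)\big(p^2(1+x)+a^2q^2(1-x)\big)}.
\end{equation}
This is the normal form used in the study of Zoll and Tannery surfaces, see \cite[Ch.~4]{besse}.

\subsection{Geodesics}
Along a unit speed geodesic of \eqref{eq:metric}, the Clairaut integral $\kappa=\cos^2\chi\,\psi'$ is constant, and $h^2\chi'^2=1-\kappa^2/\cos^2\chi$. The geodesics with $\kappa=0$ are the meridians. If $\kappa\neq0$, the parameter $\vartheta$ defined by $\dd\psi=h\,\dd\vartheta$ satisfies
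\[
\big(\tfrac{\dd}{\dd\vartheta}\tan\chi\big)^2+\tan^2\chi=\kappa^{-2}-1.
\]
The only parallel that is a geodesic is $\{\chi=0\}$. Hence, up to translation in $\psi$, the geodesics other than meridians are the curves $\gamma_{a,\sigma}$, $\sigma\in\R$, given by
\begin{equation}\label{eq:geod}
\tan\chi=\sigma\cos\vartheta,\qquad \dd\psi=h(\sin\chi)\,\dd\vartheta,\qquad\psi(0)=0.
\end{equation}
The geodesic $\gamma_{a,0}$ is the projection of $\Sigma_a$, and $\gamma_{a,-\sigma}$ is a translate of $\gamma_{a,\sigma}$. Define the \emph{rotation number}
\begin{equation}\label{eq:rot}
\varrho(a,\sigma):=\frac1\pi\int_0^\pi h\left(\frac{\sigma\cos\vartheta}{\sqrt{1+\sigma^2\cos^2\vartheta}}\right)\dd\vartheta,
\end{equation}
which is real analytic, and even in $\sigma$.

For $\sigma\neq0$, the curve $\gamma_{a,\sigma}$ lifts to the graph of an even function $\chi=\chi_\sigma(\psi)$, $\psi\in\R$, with least period $2\pi\varrho$. Its critical points are the multiples of $\pi\varrho$, and they are nondegenerate. Thus $\gamma_{a,\sigma}$ is closed if $\varrho\in\mathbb Q$. Otherwise, it meets the parallel $\{\tan\chi=\sigma\}$ in a countable dense set, so its image is not compact.

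\begin{proposition}\label{prop:reduction}
Up to the action of $\T^2$, the $\S^1_{p,q}$-invariant immersed minimal tori in $\Ss^3_a$ are $\Sigma_a$, the surface $L_{p,q}$ if $pq\neq0$, and the preimages of the geodesics $\gamma_{a,\sigma}$ with $\sigma>0$ and $\varrho(a,\sigma)\in\mathbb Q$.
\end{proposition}

\begin{proof}
These are immersed tori that project to geodesics, so they are minimal. Conversely, an invariant minimal torus has an open piece lying over a geodesic arc. By unique continuation, two complete connected minimal immersions that share an open piece agree after passing to universal covers.

If the arc is a meridian, the torus is therefore a translate of $L_{p,q}$. Here $pq\neq0$, since otherwise meridians lift to pieces of totally geodesic spheres. If the arc is not a meridian, the torus is a translate of the preimage of some $\gamma_{a,\sigma}$, whose image must then be compact.
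\end{proof}

\section{Bifurcations of the Clifford torus}\label{sec:primary}

\subsection{Monotonicity}
The closed geodesics of \eqref{eq:metric} are determined by the following result.

\begin{proposition}\label{prop:mono}
If $p=qa^2$, then $\varrho(a,\sigma)=\frac{p+q}2$ for all $\sigma$. Otherwise, $\partial_\sigma\varrho<0$ for $\sigma>0$, and
\[
\varrho(a,0)=\tfrac12\sqrt{(p+q)^2+(p/a-qa)^2},\qquad \lim_{\sigma\to+\infty}\varrho(a,\sigma)=\tfrac{p+q}2.
\]
\end{proposition}

\begin{proof}
Let $x=x(\sigma,\vartheta)$ be the argument of $h$ in \eqref{eq:rot}. Then
\[
\varrho(a,\sigma)=\frac1\pi\int_0^{\pi/2}\big(h(x)+h(-x)\big)\,\dd\vartheta.
\]
The value at $\sigma=0$ is $h(0)$. The limit follows by dominated convergence, as $h(1)=p$ and $h(-1)=q$.

By \eqref{eq:h}, we have $h=\sqrt{l_1l_2}$ with $l_1,l_2$ affine, so
\[
h''=-\frac{(l_1'l_2-l_1l_2')^2}{4h^3}=-\frac{(p^2/a^2-q^2a^2)^2}{16\,h^3}\qquad\text{on }(-1,1).
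\]
If $p=qa^2$, then $h$ is affine and the integrand equals $p+q$. Otherwise, $h'(x)-h'(-x)<0$ for $x>0$. Since $x>0$ and $\partial_\sigma x>0$ for $\sigma>0$ and $0\leq\vartheta<\frac\pi2$, we get $\partial_\sigma\varrho<0$.
\end{proof}

\begin{proposition}\label{prop:simple}
For $\sigma>0$, the geodesic $\gamma_{a,\sigma}$ is simple and closed if and only if $\varrho(a,\sigma)=1$. This equation has a solution $\sigma>0$ exactly in the following cases:
\[
(p,q)=(1,0),\ a<\tfrac1{\sqrt3};\qquad (p,q)=(0,1),\ a>\sqrt3;\qquad p=q=a=1.
\]
In the first two cases, the solution is unique.
\end{proposition}

\begin{proof}
The periodic function $\chi_\sigma(\psi+2\pi)-\chi_\sigma(\psi)$ has mean zero, so it vanishes somewhere. This gives a transverse self-intersection, unless the function vanishes identically. Thus $\gamma_{a,\sigma}$ is simple and closed if and only if $1/\varrho\in\N$. By Proposition~\ref{prop:mono}, we always have $\varrho>\frac12$, so this means $\varrho=1$. The remaining claims follow from the same proposition.
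\end{proof}

\subsection{Bifurcation branches}
We can now prove the first two theorems.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $(p,q)=(1,0)$. By \eqref{eq:h}, we have $\partial_ah<0$ on $(-1,1)$. Moreover, $h\to+\infty$ as $a\searrow0$, and $h\to\frac{1+x}2$ as $a\nearrow+\infty$. Hence $\varrho(\cdot,\sigma)$ decreases from $+\infty$ to $\frac12$ with negative derivative. Each level set $\{\varrho=k/j\}$ with $0<j<2k$ is therefore the graph of an even real analytic function $a=a(\sigma)$, $\sigma\in\R$. By Proposition~\ref{prop:mono}, this function decreases strictly on $[0,+\infty)$, from $a^j_k$ to $0$.

In \cite{BP}, the geodesics $\gamma_{a,\sigma}$ are labeled by a monotone reparametrization of $\sigma$. The branch $\mathcal B_{(j,k)}$ is defined as the component through $(a^j_k,0)$ of the closure of $\{(a,\sigma):\sigma\neq0,\ \chi_\sigma'(k\pi)=0\}$. This closure is $\{k/\varrho\in\N\}$, a finite disjoint union of the above graphs. So $\mathcal B_{(j,k)}=\{\varrho=k/j\}$. Since $\pm\sigma$ give congruent tori, the theorem follows from Proposition~\ref{prop:reduction}.
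\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The symmetry group of a torus is compact, so it contains a circle if it is infinite. Propositions~\ref{prop:reduction} and \ref{prop:mono} then give the list, with (iii) parametrized by $\sigma>0$.

A minimal torus invariant under two different circles is a $\T^2$-orbit, hence is $\Sigma_a$. So $(p,q)$ is a congruence invariant of the other tori. Isometries preserve $\chi$, so $\sigma=\sup\tan\chi$ is also an invariant, and it is infinite only for $L_{p,q}$. Thus there are no repetitions.

Finally, $L_{p,q}$ has $p$ sheets crossing along $\{z=0\}$ and $q$ sheets crossing along $\{w=0\}$, and is embedded elsewhere. So it is embedded if and only if $p=q=1$. The other embedded tori are given by Proposition~\ref{prop:simple}.
\end{proof}

\begin{remark}
Some finite covering of $\Sigma_a$ is degenerate if and only if $m_1^2/a^2+m_2^2=4/(1+a^2)$ for some rational $m_1,m_2\geq0$. For $m_1m_2\neq0$, only local bifurcation is obtained in \cite{BP}. If we write $(m_1,m_2)=(p,q)/\varrho$, the degeneracy condition becomes equality on the right of \eqref{eq:range}. Hence a global branch issues at each such instant. It continues to $a=0$ if $p>qa^2$, continues to $a=+\infty$ if $p<qa^2$, and stays in a single ellipsoid if $p=qa^2$.
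\end{remark}

\section{Second variation of the rotational tori}\label{sec:jacobi}

In this section, $(p,q)=(1,0)$ and $a<\frac1{\sqrt3}$. We take $T_a$ to be the preimage of $\gamma_{a,\sigma}$, where $\sigma>0$ solves $\varrho(a,\sigma)=1$. It depends analytically on $a$, and converges smoothly to the Clifford torus as $a\nearrow\frac1{\sqrt3}$.

\subsection{Induced metric}
Let $\phi_0\in(0,\frac\pi4)$ be the minimum of $\phi$ on $T_a$. As $\alpha$ goes from $0$ to $\pi$, the function $\phi$ increases from $\phi_0$ to $\frac\pi2-\phi_0$. The metric of $T_a$ is $\dd s^2+r^2\dd\beta^2$, where $r=\cos\phi$ and $s$ is the arclength of the profile curve $T_a\cap\{\beta=0\}$. With dots denoting $s$-derivatives, Clairaut's relation reads
\[
a\sin\phi\;\dot\alpha=\frac{\sin2\phi_0}{\sin2\phi},\qquad E\dot\phi^2=1-\frac{\sin^22\phi_0}{\sin^22\phi}.
\]
Parametrize the profile curve by $\xi\in\R/\pi\Z$, where $\cos2\phi=\cos2\phi_0\cos2\xi$. Then
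\begin{equation}\label{eq:xi}
\begin{gathered}
\dd s=\sqrt E\,\dd\xi,\qquad \dd\alpha=\frac{\sin\phi_0\cos\phi_0\,\sqrt E}{a\sin^2\phi\,\cos\phi}\,\dd\xi,\\
r^2=\cos^2\phi_0\cos^2\xi+\sin^2\phi_0\sin^2\xi,\qquad E=E_-\cos^2\xi+E_+\sin^2\xi,
\end{gathered}
\end{equation}
where $E_-=a^2\cos^2\phi_0+\sin^2\phi_0$ and $E_+=1+a^2-E_->E_-$.

We first show that $T_a$ passes close to $\{z=0\}$, where $\Ss^3_a$ is most curved.

\begin{lemma}\label{lem:b}
Let $b:=a^{-2}\tan^2\phi_0$. Then $b<\frac12$ if $a^2\leq\frac16$, and $b<\frac25$ if $a^2\leq\frac19$.
\end{lemma}

\begin{proof}
Set $\delta=\tan^2\phi_0$ and $\tan\eta=\cot\phi_0\tan\xi$. By \eqref{eq:xi},
\[
\dd\alpha=\sqrt{1+a^{-2}\tan^2\phi}\;\dd\eta,\qquad \tan^2\phi=\frac{\delta}{\cos^2\eta+\delta^2\sin^2\eta}.
\]
The triangle inequality for $\R^2$-valued integrals gives
\[
\pi=\int_0^{\pi/2}\sqrt{1+\frac b{\cos^2\eta+\delta^2\sin^2\eta}}\;\dd\eta\geq\sqrt{\frac{\pi^2}4+bK^2},
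\]
where $K=\int_0^{\pi/2}(\cos^2\eta+\delta^2\sin^2\eta)^{-1/2}\dd\eta$. This complete elliptic integral satisfies $K\geq\frac\pi2$ and $K\geq\log(4/\delta)$, see \cite[(19.9.1)]{nist}. Hence $b\leq3$ and
\begin{equation}\label{eq:blog}
b\,\log^2\frac4{a^2b}\leq\frac{3\pi^2}4<7.41.
\end{equation}
For $M\geq24$, the function $b\mapsto b\log^2(M/b)$ is increasing on $(0,3]$, because $\log8>2$. The claims follow, since $\frac12\log^248>7.49$ and $\frac25\log^290>8$.
\end{proof}

\subsection{Jacobi fields}
On functions $f(\xi)\cos m\beta$, the second variation of area of $T_a$ is a positive multiple of
\[
Q_m(f):=\int\Big(\dot f^2-Pf^2+\frac{m^2}{r^2}f^2\Big)\,r\,\dd s.
\]
Invariance under $z\mapsto\bar z$ means that $f$ is even.

\begin{lemma}\label{lem:Q0}
The form $Q_0$ is nondegenerate on even functions. In particular, its index $i_0$ on even functions does not depend on $a\in\big(0,\frac1{\sqrt3}\big)$.
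\end{lemma}

\begin{proof}
Fix $a$, and let $v=\partial_\sigma\chi_\sigma$, a function of $\psi=\alpha\in\R$. The graphs of the $\chi_\sigma$ lift to minimal surfaces, so $f=\langle\partial_\chi,\nu\rangle\,v$ solves the Jacobi equation with $m=0$ on the real line. It is even and $f(0)\neq0$, so every even solution is a multiple of $f$.

Differentiating $\chi_\sigma'(\pi\varrho(a,\sigma))=0$ in $\sigma$ and using Proposition~\ref{prop:mono}, we find
\[
v'(\pi)=-\pi\,\partial_\sigma\varrho\;\chi_\sigma''(\pi)\neq0.
\]
So the even function $v$ is not $2\pi$-periodic. Neither is $f$, since $\langle\partial_\chi,\nu\rangle$ is $2\pi$-periodic and nowhere zero.
\end{proof}

The modes with $m\neq0$ are governed by
\begin{equation}\label{eq:Lambda}
\Lambda(a):=\max_{f\neq0}\frac{\int(Pf^2-\dot f^2)\,r\,\dd s}{\int f^2\,r^{-1}\dd s}.
\end{equation}
The number $-\Lambda(a)$ is the lowest eigenvalue of a periodic Sturm--Liouville problem. It is therefore simple, has a positive even eigenfunction, and is real analytic in $a$. The form $Q_m$ is positive definite if and only if $m^2>\Lambda(a)$.

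\begin{proposition}\label{prop:Lambda}
We have $\Lambda(a)<(a^{-2}+1)^2$, and $\Lambda(a)\to3$ as $a\nearrow\frac1{\sqrt3}$. If $a^2\leq\frac16$, then $\Lambda(a)>\frac1{9a^4}$.
\end{proposition}

\begin{proof}
The principal curvatures of $T_a$ are $\pm\nu(r)/r$, and $r=|w|$ is $1$-Lipschitz. So $r^2|A|^2\leq2$, and \eqref{eq:curv} gives
\[
\Lambda\leq\max r^2P\leq a^{-4}+a^{-2}+2<(a^{-2}+1)^2.
\]
The limit holds because $r^2P\equiv3$ on $\Sigma_{1/\sqrt3}$.

For the lower bound, write $f=g/\sqrt r$, and let $K_T=-\ddot r/r$ be the Gauss curvature of $T_a$. Integration by parts gives
\[
\int\dot f^2r\,\dd s=\int\Big(\dot g^2-\tfrac12K_T\,g^2-\frac{\dot r^2}{4r^2}\,g^2\Big)\dd s.
\]
Let $e$ be the unit tangent of the profile curve. By \eqref{eq:curv}, $\sec(\nu,e)=E^{-2}$, while $\sec(\nu,\partial_\beta)$ and $\sec(e,\partial_\beta)$ are both at least $a^2E^{-2}$ and add up to $a^2E^{-2}+E^{-1}$. The Gauss equation $K_T=\sec(e,\partial_\beta)-\frac12|A|^2$ then yields
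\[
P+\tfrac12K_T\geq\frac{1+a^2}{E^2}+\frac1{2E}\geq\frac{E_+(1+\frac32\epsilon)}{E^2},\qquad\epsilon:=\frac{E_-}{E_+}\in(0,1).
\]
Therefore,
\begin{equation}\label{eq:rayleigh}
\Lambda\int\frac{g^2}{r^2}\,\dd s\geq\int\Big(\frac{E_+(1+\frac32\epsilon)}{E^2}\,g^2-\dot g^2\Big)\dd s.
\end{equation}

Define $\omega\in\R/\pi\Z$ by $\tan\omega=\epsilon^{-1/2}\tan\xi$, and set $C=\cos^2\omega$, $S=\sin^2\omega$, and $D=C+\epsilon S$. From \eqref{eq:xi},
\[
E=\frac{E_-}D,\qquad \dd s=\frac{E_-}{\sqrt{E_+}}\,D^{-3/2}\dd\omega,\qquad r^2\geq\cos^2\phi_0\cos^2\xi=\cos^2\phi_0\,\frac CD.
\]
We take $g=C$. By symmetry, all integrals may be taken over $0\leq\omega\leq\frac\pi2$. Since $D\geq C$, we have
\begin{equation}\label{eq:denom}
\int\frac{g^2}{r^2}\,\dd s\leq\frac{E_-}{\sqrt{E_+}\cos^2\phi_0}\int CD^{-1/2}\dd\omega\leq\frac{E_-}{\sqrt{E_+}\cos^2\phi_0},
\end{equation}
and also $I:=\int C^2D^{1/2}\dd\omega\geq\int\cos^5\omega\,\dd\omega=\frac8{15}$. The right side of \eqref{eq:rayleigh} equals
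\begin{equation}\label{eq:numer}
\frac{\sqrt{E_+}}{E_-}\Big[\big(1+\tfrac32\epsilon\big)I-4\int SCD^{3/2}\dd\omega\Big].
\end{equation}
To estimate the last integral, we use the identities
\begin{align*}
\tfrac{\dd}{\dd\omega}\big(\sin\omega\cos^3\omega\big)&=C^2-3SC,\\
\tfrac{\dd}{\dd\omega}\big(\sin\omega\cos^3\omega\,D^{3/2}\big)&=\big(C^2+4\epsilon SC-7SCD\big)D^{1/2}.
\end{align*}
As $D$ is decreasing, the first gives $3\int SCD^{1/2}\dd\omega\leq I$ after an integration by parts. The second then gives $7\int SCD^{3/2}\dd\omega\leq(1+\frac43\epsilon)I$. So the bracket in \eqref{eq:numer} is at least $(\frac37+\frac{31}{42}\epsilon)I\geq\frac8{35}(1+\epsilon)$.

Now $E_+(1+\epsilon)=1+a^2$ and $E_-=a^2(1+b)\cos^2\phi_0$. Together with \eqref{eq:denom}, this shows that
\begin{equation}\label{eq:lower}
\Lambda(a)\geq\frac8{35}\,\frac{(1+a^2)\cos^2\phi_0}{E_-^2}\geq\frac8{35}\,\frac{1+a^2}{(1+b)^2}\,\frac1{a^4}.
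\end{equation}
Finally, apply Lemma~\ref{lem:b}. If $a^2\leq\frac19$, then $a^4\Lambda\geq\frac8{35}\cdot\frac{25}{49}=\frac{40}{343}>\frac19$. If $\frac19\leq a^2\leq\frac16$, then $a^4\Lambda\geq\frac8{35}\cdot\frac{10}9\cdot\frac49=\frac{64}{567}>\frac19$.
\end{proof}

For $n\geq2$, let
\[
\mathfrak s_n:=\big\{a\in\big(0,\tfrac1{\sqrt3}\big):\Lambda(a)=n^2\big\}.
\]
By Proposition~\ref{prop:Lambda}, the analytic function $n^2-\Lambda$ is negative for $a\leq\frac1{\sqrt{3n}}$, and positive near $\frac1{\sqrt3}$. So $\mathfrak s_n$ is finite and nonempty. Using also the upper bound on $\Lambda$, we have
\begin{equation}\label{eq:sn}
\mathfrak s_n\subset\big(\tfrac1{\sqrt{3n}},\tfrac1{\sqrt{n-1}}\big).
\end{equation}

\section{Bifurcations of the rotational tori}\label{sec:secondary}

Fix $n\geq2$, and let $a\in(0,1]$. In order to use the Leray--Schauder degree, we describe $\G_n$-invariant minimal tori by their conformal parametrizations.

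\subsection{Conformal parametrizations}
On $\Ss^3_a\setminus\{w=0\}$, we use the coordinates $(\zeta,\beta)$, where $\zeta=z/a$ lies in the open unit disk. Let $X$ be the Banach space of $C^1$ maps $u=(u_1,u_2,u_3)\colon\R^2\to\R^3$ that are $2\pi$-periodic in $x$ and $\frac{2\pi}n$-periodic in $y$, and have the following parities in $(x,y)$:
\[
u_1\text{ is (even, even)},\qquad u_2\text{ is (odd, even)},\qquad u_3\text{ is (even, odd)}.
\]
If $|u_1+iu_2|<1$, then $\zeta=u_1+iu_2$ and $\beta=y+u_3$ define a map $F\colon(\R/2\pi\Z)^2\to\Ss^3_a$. It intertwines $x\mapsto-x$, $y\mapsto-y$, and $y\mapsto y+\frac{2\pi}n$ with the three generators of $\G_n$. Consider the annuli
\[
\mathcal A_\alpha:=\{0<x<\pi\},\qquad\mathcal A_\beta:=\{0<y<\tfrac\pi n\}.
\]

Suppose that $F$ is an embedding. By injectivity, a point is fixed by an element of $\G_n$ if its image is. So $u_2$ omits the value $0$ on $\mathcal A_\alpha$, and $\beta$ omits its boundary values $0$ and $\frac\pi n$ on $\mathcal A_\beta$. Hence
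\begin{equation}\label{eq:chambers}
u_2\neq0\ \text{ on }\mathcal A_\alpha,\qquad 0<\beta<\tfrac\pi n\ \text{ on }\mathcal A_\beta.
\end{equation}
Let $\nu$ be the unit normal pointing to the side of the torus that contains the circle $\{w=0\}$. It is $\G_n$-equivariant.

Let $\mathcal U$ be the set of $(u,\tau)\in X\times\R$ such that $|u_1+iu_2|<1$, the map $F$ is an embedding, and
\begin{equation}\label{eq:normalization}
u_2>0\text{ on }\mathcal A_\alpha,\qquad \det(F_x,F_y,\nu)>0,
\end{equation}
where the determinant is taken in the coordinates $(\operatorname{Re}\zeta,\operatorname{Im}\zeta,\beta)$. Both signs in \eqref{eq:normalization} are locally constant among embeddings, so $\mathcal U$ is open.

The energy of $F$ with respect to the flat metric $e^\tau\dd x^2+e^{-\tau}\dd y^2$ is
\[
\mathcal E_a(u,\tau)=\tfrac12\int\big(e^{-\tau}|F_x|^2+e^\tau|F_y|^2\big)\,\dd x\,\dd y.
\]
The tension field of $F$ is $\Delta_\tau u+\Gamma_a(u,\tau)$. Here $\Delta_\tau=e^{-\tau}\partial_x^2+e^\tau\partial_y^2$, and the Christoffel term $\Gamma_a(u,\tau)\in C^0$ depends smoothly on $(a,u,\tau)$ and has the same periods and parities as $u$. Define $\Phi_a\colon\mathcal U\to X\times\R$ by
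\[
\Phi_a(u,\tau):=\Big(u-(1-\Delta_\tau)^{-1}\big(u+\Gamma_a(u,\tau)\big),\ \partial_\tau\mathcal E_a(u,\tau)\Big).
\]
The operator $(1-\Delta_\tau)^{-1}$ maps $C^0$ boundedly to $W^{2,4}$, which embeds compactly in $C^1$. So $\Phi_a$ is a smooth family of locally compact perturbations of the identity. Set
\[
\mathcal Z:=\{(a,u,\tau)\in(0,1]\times\mathcal U:\Phi_a(u,\tau)=0\}.
\]

\begin{proposition}\label{prop:compact}
A point of $(0,1]\times\mathcal U$ lies in $\mathcal Z$ if and only if $F$ is a smooth conformal minimal embedding. For all $a_0>0$, the set $\mathcal Z\cap\{a\geq a_0\}$ is compact in the $C^\infty$ topology. In particular, the $C^1$ and $C^\infty$ topologies agree on $\mathcal Z$.
\end{proposition}

\begin{proof}
The first component of $\Phi_a$ vanishes if and only if $F$ is harmonic, in which case $F$ is smooth by elliptic regularity. The Hopf differential of a harmonic torus is constant, that is,
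\begin{equation}\label{eq:hopf}
W:=\Big(\tfrac12\big(e^{-\tau}|F_x|^2-e^\tau|F_y|^2\big),\ \langle F_x,F_y\rangle\Big)
\end{equation}
is constant. Its second entry is odd in $x$, and its first entry has integral $-\partial_\tau\mathcal E_a$. So $\Phi_a=0$ if and only if $F$ is harmonic and conformal. This proves the first claim.

For the second, we use the Choi--Schoen theorem~\cite{choi-schoen} in its form for varying metrics, cf.~\cite{white-tori,white-space}: if metrics on $\Ss^3$ converge smoothly to a metric with $\Ric>0$, then any corresponding sequence of embedded minimal tori has a subsequence that converges smoothly, with multiplicity one, to an embedded minimal torus. By \eqref{eq:curv}, this applies to the images $\Sigma_{(i)}$ of any sequence in $\mathcal Z\cap\{a\geq a_0\}$. Let $\Sigma$ be a subsequential limit, and identify $\Sigma_{(i)}$ with $\Sigma$ by normal projection.

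The flat metrics of area $4\pi^2$ conformal to the induced metrics are obtained by solving Poisson equations, so they also converge smoothly. The maps $F_i$ are isometries from $e^{\tau_i}\dd x^2+e^{-\tau_i}\dd y^2$ to these flat metrics. The diameters are bounded, hence so are the $\tau_i$. A subsequence of the isometries $F_i$ therefore converges smoothly to an equivariant conformal diffeomorphism $F$ onto $\Sigma$.

The translation $y\mapsto y+\frac{2\pi}n$ has no fixed points and $F$ is injective, so $F$ avoids $\{w=0\}$. Thus $F$ comes from some $u\in X$, which is the limit of the subsequence. The signs in \eqref{eq:normalization} pass to the limit because they are locally constant.
\end{proof}

Each point of $\mathcal Z$ carries the Jacobi fields
\[
J_\alpha:=\langle\partial_\alpha,\nu\rangle,\qquad J_\beta:=\langle\partial_\beta,\nu\rangle,
\]
induced by the Killing fields $\partial_\alpha$ and $\partial_\beta$. They have the periods and parities of $u_2$ and $u_3$, respectively. So $J_\alpha=0$ on $\partial\mathcal A_\alpha$ and $J_\beta=0$ on $\partial\mathcal A_\beta$.

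\begin{lemma}\label{lem:trivial}
The points of $\mathcal Z$ with $J_\beta\equiv0$ and $J_\alpha<0$ on $\mathcal A_\alpha$ form a continuous curve $\mathbf t(a)$, with exactly one point for each $a\in\big(0,\frac1{\sqrt3}\big)$. The point $\mathbf t(a)$ parametrizes $T_a$, and has $\beta=y$.
\end{lemma}

\begin{proof}
If $J_\beta\equiv0$, then $\partial_\beta$ pulls back to a conformal, hence constant, vector field on the flat torus. By the parities and periodicity of $u$, this field is $\partial_y$, and so $\beta=y$ and $\zeta=\zeta(x)$. By Propositions~\ref{prop:reduction} and \ref{prop:simple}, either the image is $\Sigma_a$, or $a<\frac1{\sqrt3}$ and the image is a rotation of $T_a$.

Conditions \eqref{eq:normalization} say that $\zeta$ turns counterclockwise and $\zeta(0)>0$. The function $J_\alpha$ has the sign of $\det(F_x,F_y,\partial_\alpha)=-\frac12\partial_x|\zeta|^2$. Hence $J_\alpha<0$ on $\mathcal A_\alpha$ if and only if $|\zeta|$ is nonconstant with its minimum at $\alpha=0$, that is, if and only if the image is $T_a$ itself. Conformality means $e^\tau\dd x=\dd s/r$. This determines a unique $(u,\tau)$, which depends continuously on $a$.
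\end{proof}

\subsection{Local bifurcation}
We now compute the Leray--Schauder index of $\mathbf t(a)$. The comparison of energy and area below follows Ejiri and Micallef~\cite{ejiri-micallef}, see also \cite{karpukhin-schulz}.

\begin{lemma}\label{lem:index}
Suppose that, at a point of $\mathcal Z$, the second variation of area $Q$ is nondegenerate on $\G_n$-invariant functions, with index $i$. Then this point is an isolated zero of $\Phi_a$, with Leray--Schauder index $(-1)^i$.
\end{lemma}

\begin{proof}
We first show that the Hessian of $\mathcal E_a$ is nondegenerate and has index $i$. The difference $\mathcal E_a-\mathrm{Area}$ is the integral of $|W|^2$ divided by the sum of the energy and area densities, with $W$ as in \eqref{eq:hopf}. At our point, $W=0$ and both densities equal the conformal factor $m>0$.

Write a variation of $(u,\tau)$ as $(f\nu+Y_1F_x+Y_2F_y,\,t)$. Then $f,Y_1,Y_2$ have the periods and parities of $u_1,u_2,u_3$, respectively. The linearization of $W$ is $m\,(\mathcal D(Y,t)+fB)$, where $B$ is a smooth $\R^2$-valued function and
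\[
\mathcal D(Y,t)=\big(\partial_xY_1-\partial_yY_2-t,\ e^\tau\partial_yY_1+e^{-\tau}\partial_xY_2\big).
\]
The Hessian of $\mathcal E_a$ is therefore
\[
Q(f)+\int m\,|\mathcal D(Y,t)+fB|^2\,\dd x\,\dd y.
\]
On a flat torus, the kernel and cokernel of the Cauchy--Riemann operator $\mathcal D(\cdot,0)$ consist of constants. The parities remove the kernel and the second component of the cokernel, and $t$ accounts for the first. So $\mathcal D$ is an isomorphism from the pairs $(Y,t)$ as above, with $Y\in H^1$, onto the $L^2$ pairs with the periods and parities of $W$. In the variables $f$ and $\mathcal D(Y,t)+fB$, the Hessian is the direct sum of $Q$ and a positive definite form, as desired.

Let $\mathcal H$ be the self-adjoint operator representing the Hessian with respect to the inner product $\int\langle v,v'\rangle\,\dd x\,\dd y+tt'$ on variations $(v,t)$. Let $\Delta$ act as $\Delta_\tau$ on $v$ and as $0$ on $t$. Then $\dd\Phi_a=(1-\Delta)^{-1}\mathcal H$, and $\mathcal H+\Delta$ is bounded from $C^1\times\R$ to $C^0\times\R$. If $\Pi$ is the spectral projection onto the negative eigenspaces of $\mathcal H$, which has rank $i$, then
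\[
\dd\Phi_a=(1-\Delta)^{-1}|\mathcal H|\,(1-2\Pi),\qquad |\mathcal H|=\mathcal H-2\mathcal H\Pi>0.
\]
The factor $1-2\Pi$ has Leray--Schauder index $(-1)^i$. For $\mu\geq0$, the operators
\[
(1+\mu-\Delta)^{-1}(|\mathcal H|+\mu)=1+(1+\mu-\Delta)^{-1}(|\mathcal H|+\Delta-1)
\]
are injective compact perturbations of the identity. They converge in norm to the identity as $\mu\to+\infty$, since $\|(1+\mu-\Delta)^{-1}\|_{C^0\to C^1}=O(\mu^{-1/2})$. So $(1-\Delta)^{-1}|\mathcal H|$ is invertible with index $1$, and the lemma follows.
\end{proof}

\begin{proposition}\label{prop:jump}
Let $a_*\in\mathfrak s_n$. For $a\neq a_*$ close to $a_*$, the point $\mathbf t(a)$ is an isolated zero of $\Phi_a$, with index $(-1)^{i_0}\sgn(n^2-\Lambda(a))$.
\end{proposition}

\begin{proof}
On $\G_n$-invariant functions, $Q$ splits into the forms $Q_{kn}$, $k\geq0$, restricted to even functions. By Lemma~\ref{lem:Q0}, the form $Q_0$ is nondegenerate with index $i_0$. For $k\geq2$ and $a$ near $a_*$, the form $Q_{kn}$ is positive definite.

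At $a_*$, the lowest Sturm--Liouville eigenvalue is $-n^2$ and is simple, so the other eigenvalues exceed $-n^2$ for nearby $a$. Hence, for nearby $a\neq a_*$, the form $Q_n$ is nondegenerate. Its index is $1$ if $\Lambda(a)>n^2$, and $0$ if $\Lambda(a)<n^2$. Now apply Lemma~\ref{lem:index}.
\end{proof}

\subsection{Bifurcation branches}
The tori in Theorem~\ref{thm:C} will be found in
\[
\mathcal N:=\{(a,u,\tau)\in\mathcal Z:\ J_\alpha<0\text{ on }\mathcal A_\alpha,\ \ J_\beta\text{ has no zeros in }\mathcal A_\beta\}.
\]
The condition on $J_\beta$ prevents a branch from gaining symmetries. The condition on $J_\alpha$ prevents it from ending on the image of $T_a$ under $z\mapsto-z$.

\begin{proposition}\label{prop:nodal}
The following hold:
\begin{enumerate}[\rm (i)]
\item $\mathcal N$ is open in $\mathcal Z$;
\item $\overline{\mathcal N}\setminus\mathcal N\subset\mathbf t(\mathfrak s_n)$, where the closure is taken in $\mathcal Z$;
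\item if $a_*\in\mathfrak s_n$, then every point of $\mathcal Z$ close to $\mathbf t(a_*)$ lies in $\mathcal N$ or on the curve $\mathbf t$;
\item $\mathcal N$ has no points with $a=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $\bullet\in\{\alpha,\beta\}$, let $\lambda_1^\bullet<\lambda_2^\bullet$ be the first two Dirichlet eigenvalues of the Jacobi operator on $\mathcal A_\bullet$. They are continuous on $\mathcal Z$, by Proposition~\ref{prop:compact}. If $J_\bullet\not\equiv0$, then it is a Dirichlet eigenfunction with eigenvalue $0$, and so
\begin{equation}\label{eq:first}
J_\bullet\text{ has no zeros in }\mathcal A_\bullet\iff\lambda^\bullet_1=0\iff\lambda^\bullet_2>0.
\end{equation}
The conditions $J_\bullet\not\equiv0$ and $\lambda_2^\bullet>0$ are open, which proves (i).

At $\mathbf t(a)$, separation of variables shows that $\lambda_1^\beta$ has the sign of $n^2-\Lambda(a)$. So $\lambda_1^\alpha=\lambda_1^\beta=0$ at $\mathbf t(a_*)$. Nearby points thus have $J_\alpha<0$ on $\mathcal A_\alpha$ and $\lambda_2^\beta>0$. They lie in $\mathcal N$ if $J_\beta\not\equiv0$, and on the curve $\mathbf t$ otherwise. This proves (iii).

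At a point of $\overline{\mathcal N}$, we have $\lambda_1^\alpha=\lambda_1^\beta=0$, and $J_\alpha\leq0$ on $\mathcal A_\alpha$. Its image is not $\Sigma_a$, for then \eqref{eq:chambers} would give $\lambda_1^\beta=2n^2-\frac8{1+a^2}>0$. Since $a\leq1$, Propositions~\ref{prop:reduction} and \ref{prop:simple} show that no other embedded minimal torus is $\S^1_{0,1}$-invariant. Therefore $J_\alpha\not\equiv0$, and $J_\alpha<0$ on $\mathcal A_\alpha$ by \eqref{eq:first}. If $J_\beta\not\equiv0$, the point lies in $\mathcal N$. Otherwise it equals $\mathbf t(a)$, and $\lambda_1^\beta=0$ means that $a\in\mathfrak s_n$. This proves (ii).

Finally, let $a=1$. By \cite{brendle}, the image of a point of $\mathcal Z$ is congruent to $\Sigma_1$. So it is the zero set of the quadratic form of a symmetric traceless involution $M$ of $\R^4$, and it determines $M$ up to sign. The rotation $(z,w)\mapsto(z,e^{2\pi i/n}w)$ preserves the torus and each of its sides, so it commutes with $M$. Thus $M$ preserves the plane $\{w=0\}$ fixed by this rotation. The form is definite on this plane, which the torus avoids. Hence the form is $\pm(|z|^2-|w|^2)$ and $J_\alpha\equiv0$, proving (iv).
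\end{proof}

\begin{proposition}\label{prop:symmetry}
The image $\Sigma$ of a point of $\mathcal N$ has symmetry group exactly $\G_n$.
\end{proposition}

\begin{proof}
By \eqref{eq:chambers}, \eqref{eq:normalization}, and equivariance, we have
\[
\sgn J_\alpha=-\sgn\operatorname{Im}z,\qquad \sgn J_\beta=\pm\sgn\sin n\beta
\]
on all of $\Sigma$, with a fixed sign $\pm$. Since $a\neq1$, a symmetry of $\Sigma$ is a pair $(R_1,R_2)\in\mathsf O(2)\times\mathsf O(2)$. It preserves $\{w=0\}$, hence $\nu$, and it preserves $\partial_\alpha$ and $\partial_\beta$ up to sign.

In particular, it preserves the vector field $J_\beta\,\partial_\beta$ along $\Sigma$. So $R_2$ permutes the $n$ sinks of the field $\sin n\beta\,\partial_\beta$ on the circle, and $(1,R_2)\in\G_n$.

It also preserves $\{J_\alpha=0\}=\Sigma\cap\{\operatorname{Im}z=0\}$. This set consists of two disjoint circles, so it is not contained in the circle $\{z=0\}$. Hence $R_1$ preserves the real axis. After composing with $z\mapsto\bar z$ if needed, we may assume $R_1=\pm1$. Then $J_\alpha$ is preserved, hence so is the sign of $\operatorname{Im}z$, and $R_1=1$.
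\end{proof}

\subsection{Global behavior}
We use two standard facts, cf.~\cite{rabinowitz}. First, if $I\subset(0,1]$ is a compact interval and $\mathcal K$ is a compact and relatively open subset of $\mathcal Z\cap\{a\in I\}$, then the Leray--Schauder degree of $\Phi_a$ on a small neighborhood of the slice $\mathcal K_a$ does not depend on $a\in I$. Second, if no connected component of a compact metric space meets both of two given closed subsets, then some open and closed set contains the first and misses the second (Whyburn's lemma~\cite{whyburn}).

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $0<a_0<\min\mathfrak s_n$. We claim that some component of the compact set $\overline{\mathcal N}\cap\{a\geq a_0\}$ meets both the finite set $\overline{\mathcal N}\setminus\mathcal N$ and $\{a=a_0\}$.

If not, there is an open and closed subset $\mathcal K$ of $\overline{\mathcal N}\cap\{a\geq a_0\}$ that contains $\overline{\mathcal N}\setminus\mathcal N$ and has $\mathcal K_{a_0}=\emptyset$. By Proposition~\ref{prop:nodal} (i) and (ii), the degree $d(a)$ of $\Phi_a$ around $\mathcal K_a$ is defined and locally constant for $a\in[a_0,1]\setminus\mathfrak s_n$. We have $d(a_0)=0$, and $d(1)=0$ by Proposition~\ref{prop:nodal} (iv).

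Let $a_*\in\mathfrak s_n$. All points of $\mathcal N$ close to $\mathbf t(a_*)$ belong to $\mathcal K$, since either $\mathbf t(a_*)\in\mathcal K$ or $\mathbf t(a_*)\notin\overline{\mathcal N}$. By Proposition~\ref{prop:nodal} (iii), if $I$ is a small compact interval centered at $a_*$, then
\[
\big(\mathcal K\cap\{a\in I\}\big)\cup\mathbf t(I)
\]
is compact and relatively open in $\mathcal Z\cap\{a\in I\}$. By additivity of the degree and Proposition~\ref{prop:jump}, the quantity
\[
d(a)+(-1)^{i_0}\sgn\big(n^2-\Lambda(a)\big)
\]
takes the same value on both sides of $a_*$. The function $n^2-\Lambda$ is negative to the left of $\min\mathfrak s_n$ and positive to the right of $\max\mathfrak s_n$. Summing over $\mathfrak s_n$, we obtain $d(a_0)-d(1)=2(-1)^{i_0}$. This contradiction proves the claim.

Since $a_0$ is arbitrarily small and $\mathfrak s_n$ is finite, some component $\mathcal C_n$ of $\overline{\mathcal N}$ meets $\mathbf t(\mathfrak s_n)$ and contains points with arbitrarily small $a$. Let $a_n$ be the least element of $\mathfrak s_n$ with $\mathbf t(a_n)\in\mathcal C_n$. It satisfies the stated bounds, by \eqref{eq:sn}. By connectedness, $\mathcal C_n$ has a point over every $a\in(0,a_n)$. This point lies in $\mathcal N$, by Proposition~\ref{prop:nodal} (ii) and the choice of $a_n$. Its image is an embedded minimal torus in $\Ss^3_a$ with symmetry group $\G_n$, by Proposition~\ref{prop:symmetry}.
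\end{proof}

\begin{proof}[Proof of Corollary]
For the first claim, we may assume $a<\frac1{\sqrt{3n}}$. Theorem~\ref{thm:B} gives three noncongruent embedded minimal tori with infinite symmetry group, namely $\Sigma_a$, $L_{1,1}$, and $T_a$. Since $a<a_m$ for all $2\leq m\leq n$, Theorem~\ref{thm:C} gives $n-1$ more, whose symmetry groups have the distinct orders $4m$.

If $a\neq1$, the claims about immersed tori follow from Theorem~\ref{thm:B} (ii) with $(p,q)=(1,0)$, and from Theorem~\ref{thm:B} (iii). If $a=1$, the \^Otsuki tori~\cite{otsuki,hsiang-lawson} provide infinitely many congruence classes.
\end{proof}

\begin{remark}
The constant in the Corollary improves as $a\searrow0$. Indeed, $b\to0$ by \eqref{eq:blog}, so $\liminf a^4\Lambda(a)\geq\frac8{35}$ by \eqref{eq:lower}. Moreover, $a<a_n$ whenever $\Lambda>n^2$ on $(0,a]$. Hence the number $N(a)$ of congruence classes of embedded minimal tori in $\Ss^3_a$ satisfies $\liminf_{a\searrow0}a^2N(a)\geq\sqrt{8/35}>0.47$.
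\end{remark}

\end{document}
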